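\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Two-Page Book Embeddings of 4-Planar Graphs:\\ A Short Proof in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Heath, Bekos, Gronemann and
Raftopoulou~\cite{BGR} proved that every planar graph of maximum
degree four has a two-page book embedding, and that one can be
computed in quadratic time. We give a short, elementary proof of this
theorem. It has two parts: a closed walk through vertices and faces
is grown greedily under a single local invariant, and its
self-crossings are removed at the end. The proof uses no
hamiltonicity theorem, and it improves the running time to linear.
\end{abstract}

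\section{Introduction}
\label{sec:intro}

Book embeddings are a classical model for layout problems in VLSI
design~\cite{CLR}. A \emph{$k$-page book embedding} of a graph
consists of a linear order of its vertices, the order along the
\emph{spine}, and a partition of its edges into $k$ \emph{pages}, such
that no two edges of one page have alternating endpoints. Four pages
suffice for every planar graph~\cite{Yan}. Two pages suffice exactly
for the \emph{subhamiltonian} graphs, that is, the subgraphs of planar
hamiltonian graphs~\cite{BK}. We are concerned with \emph{4-planar}
graphs, by which we mean simple planar graphs of maximum degree at
most four.

One line of work on two-page embeddings starts from the hamiltonicity
theorems of Whitney~\cite{Whi} and Tutte~\cite{Tut}. Kainen and
Overbay~\cite{KO} deduce from the former that plane graphs without
separating triangles are subhamiltonian. Hoffmann and Klemz~\cite{HK}
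admit separating triangles in triconnected planar graphs, provided
that their vertices have degree at most five. A second line of work
builds the embedding directly. Heath~\cite{Hea} does so for planar
graphs of maximum degree three. Bekos, Gronemann and
Raftopoulou~\cite{BGR} handle all 4-planar graphs in $O(n^2)$ time,
and give a separate linear-time algorithm for the triconnected ones.
Their general algorithm recursively removes an outer cycle, arranges
the bridge-block trees of the remainder along the spine, and maintains
five invariants, two of which need additional case analyses.
According to~\cite{HK}, Bauern\"oppel independently showed that
4-planar graphs are subhamiltonian; we have not seen that proof.

We reprove the theorem of~\cite{BGR} without maintaining any drawing.
We only record through which faces the spine enters and leaves each
vertex, and we allow it to cross itself inside the faces.
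Section~\ref{sec:uncross} shows that such crossings can always be
removed. This is the well-known argument for non-crossing Euler tours
in plane graphs (see, e.g.,~\cite{AK}); Hong and Nagamochi~\cite{HN}
also obtain the spine from an Euler tour, in the setting where the
pages are prescribed. Section~\ref{sec:tours} constructs the
self-crossing spine. The idea of advancing along the boundary of the
unprocessed part of the graph is taken from~\cite{Hea,Yan,BGR}. Our
contribution is an invariant that reduces this process to one
repeated insertion step. The resulting algorithm takes $O(n)$ time;
we know of no earlier linear bound for general 4-planar graphs.

\section{From Tours to Two-Page Book Embeddings}
\label{sec:uncross}

Until the proof of Theorem~\ref{thm:main}, $G$ is a biconnected plane
graph with $n\ge 3$ vertices, and its outer face is treated like any
other face. Every face is bounded by a cycle, so the faces around a
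vertex are pairwise distinct.

A \emph{tour} is a cyclic sequence $v_1 f_1 v_2 f_2 \ldots v_m f_m$ of
distinct vertices $v_i$ and arbitrary faces $f_i$, such that $f_i$ is
incident to $v_i$ and $v_{i+1}$ (indices modulo $m$). A face may occur
many times. The faces $f_{i-1}$ and $f_i$, which may coincide, are the
\emph{doors} of $v_i$. A tour is \emph{spanning} if it contains every
vertex.

\begin{lemma}\label{lem:uncross}
From a spanning tour of $G$ one can compute a two-page book embedding
of $G$ in $O(n)$ time.
\end{lemma}
\begin{proof}
Let the tour be $v_1f_1\ldots v_nf_n$. For each $i$, draw two short
\emph{stubs} into $f_i$, one from $v_i$ and one from $v_{i+1}$. Each
vertex gets two stubs and each face an even number of them. Within
each face, list the stubs in their order along the boundary, and join
the first to the second, the third to the fourth, and so on, by
disjoint \emph{links} running close to the boundary. We obtain
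disjoint simple closed curves that together meet $G$ exactly in its
vertices. Let $K$ be the curve through $v_1$.

For $i=1,\ldots,n$, process $f_i$ as follows, unless it has been
processed before. Choose one link in $f_i$ from each curve that enters
$f_i$. Let $p_1,q_1,\ldots,p_t,q_t$ be the stubs of these links in
boundary order, with $p_a$ linked to $q_a$. Replace the chosen links by
$q_1p_2,\,q_2p_3,\,\ldots,\,q_tp_1$. All old links in $f_i$ join
consecutive stubs, so the new ones can be drawn in $f_i$ without
crossings. This merges the $t$ curves into one. Inductively, $K$
passes through $v_i$ before step $i$. After that step it therefore
contains all stubs in $f_i$, and so passes through $v_{i+1}$.

In the end, $K$ is a simple closed curve through all vertices that
meets $G$ nowhere else. Order the vertices along $K$, and let the two
sides of $K$ be the pages. Two edges on the same side cannot have
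alternating endpoints, since they do not cross.

For the running time, label the initial curves and mark each one when
$K$ absorbs it. A face is then processed in time proportional to its
number of stubs. The side of each edge is read off from the cyclic
order of edges and stubs at an endpoint during one traversal of $K$.
\end{proof}

\section{Spanning Tours of 4-Planar Graphs}
\label{sec:tours}

From now on, $G$ has maximum degree at most four. Given a tour $T$, we
call a vertex or face \emph{visited} if it occurs in $T$. The faces
around a vertex are always listed \emph{clockwise}, and ``precedes''
means ``immediately precedes in this cyclic order''. The plan is to
start with a tour around one face and to insert detours through
unvisited faces, preserving the following invariant property.

\begin{description}
\item[IP:] Around every visited vertex $v$, each unvisited face is
preceded by a door of $v$.
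\end{description}

\begin{lemma}\label{lem:start}
There is a tour that satisfies IP.
\end{lemma}
\begin{proof}
Take a face $f$ with boundary cycle $v_1\ldots v_m$, and let $f_i$ be
the other face at the edge $v_iv_{i+1}$. In the tour
$v_1f_1\ldots v_mf_m$, the doors of $v_i$ are the faces on either side
of $f$ around $v_i$. There is at most one further face at $v_i$, and
it also lies between the doors. Hence every face at $v_i$ that is not
a door is preceded by a door.
\end{proof}

Next we describe the boundary of the unvisited region. Let $x$ be a
vertex incident to some visited face. A \emph{fan} at $x$ is a maximal
run of consecutive unvisited faces around $x$.

\begin{lemma}\label{lem:fan}
Suppose that $T$ satisfies IP. A fan at $x$ has at most three faces.
If it has more than one, then $x$ is unvisited and has no other fan.
\end{lemma}
\begin{proof}
There are at most four faces at $x$, and one of them is visited. Two
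fans must be separated by two visited faces, so each of them is then a
single face. Finally, the second face of a fan is preceded by an
unvisited face, which IP forbids at a visited vertex.
\end{proof}

A \emph{frontier edge} is an edge, directed so that the face on its
left is unvisited and the face on its right is visited. Its left face
is the first face of a fan at its head and the last face of a fan at
its tail. Conversely, every fan lies between one incoming and one
outgoing frontier edge. Joining these two edges at every fan
partitions the frontier edges into closed \emph{frontier walks}. Such
a walk may repeat a vertex, but it passes each fan at most once.

For a frontier walk $x_0x_1\ldots x_k$ with $x_k=x_0$, let $l_i$ and
$r_i$ be the left and right faces of the edge $x_ix_{i+1}$, with
indices modulo $k$. Thus the fan passed at $x_i$ runs from $l_{i-1}$
to $l_i$; it comes right after $r_{i-1}$ and right before $r_i$ (see
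Fig.~\ref{fig:fan}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth]
  \foreach \s in {0,4.6,9.2}{
    \fill[black!15] (\s-1.7,0) rectangle (\s+1.7,1.2);
  }
  \fill[black!15] (9.2,0)--(8.5,-1.2)--(9.9,-1.2)--cycle;
  \draw (-0.7,1.2)--(0,0)--(0.7,1.2);
  \draw (4.6,1.2)--(4.6,-1.2);
  \draw (8.5,-1.2)--(9.2,0)--(9.9,-1.2);
  \foreach \s in {0,4.6,9.2}{
    \draw[very thick,->] (\s-1.7,0)--(\s-0.1,0);
    \draw[very thick,->] (\s,0)--(\s+1.7,0);
    \fill (\s,0) circle (2.5pt);
  }
  \node at (-1.05,0.5) {$l_{i-1}$};
  \node at (1.05,0.5) {$l_i$};
  \node at (0,-0.55) {$r_{i-1}=r_i$};
  \node at (3.7,0.5) {$l_{i-1}$};
  \node at (5.5,0.5) {$l_i$};
  \node at (3.7,-0.55) {$r_{i-1}$};
  \node at (5.5,-0.55) {$r_i$};
  \node at (9.2,0.55) {$l_{i-1}=l_i$};
  \node at (8.1,-0.55) {$r_{i-1}$};
  \node at (10.3,-0.55) {$r_i$};
\end{tikzpicture}
\caption{A frontier walk (bold) at a vertex $x_i$ of degree four, with
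unvisited faces shaded. The fan has three faces (left), two faces
(middle) or one face (right). Only in the last case can there be a
second fan.}
\label{fig:fan}
\end{figure}

\begin{lemma}\label{lem:extend}
If a tour $T$ satisfies IP and is not spanning, then it can be
extended to a tour $T'$ that has more vertices and satisfies IP.
\end{lemma}
\begin{proof}
We first choose a frontier walk and an index $j$ with $0<j<k$. The
detour will follow this walk from $x_0$ to $x_j$.

\begin{description}
\item[Case 1:] \emph{Some frontier edge leads from an unvisited vertex
to a visited one.} Index its frontier walk so that this edge is
$x_{k-1}x_0$, and put $j=k-1$ and $g=r_j$. Since $g$ precedes the
unvisited face $l_j$ around $x_0$, it is a door of $x_0$ by IP. By
Lemma~\ref{lem:fan}, $l_j=l_0$.

\item[Case 2:] \emph{There is no such edge.} Then no frontier walk
contains both visited and unvisited vertices. As $G$ is connected,
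some edge joins a visited vertex to an unvisited vertex $x_0$. By IP,
one of the two faces at this edge is visited. It is not a frontier
edge, so both are. If all faces at $x_0$ are visited, we replace an
occurrence of one of them, say $f$, by $f\,x_0\,f$, and we are done.

Otherwise, since two consecutive faces at $x_0$ are visited, $x_0$ has
exactly one fan, and this fan has at most two faces. The frontier walk
through it satisfies $r_{k-1}\ne r_0$, and all its vertices are
unvisited. Put $g=r_{k-1}$, and let $j\ge0$ be the least index with
$r_j=g$. Then $0<j<k$ and $r_{j-1}\ne r_j$. Also $x_j\neq x_0$,
because $x_0$ has only one fan. Replace one occurrence of $g$ in the
tour by $g\,x_0\,g$.
\end{description}

In both cases, $g=r_j$ is now a door of $x_0$, and $x_j$ is not on the
tour. Reading the tour in a suitable direction, replace $x_0\,g$ by
\[
  x_0\;\, l_0\; x_1\; l_1\;\ldots\; x_{j-1}\; l_{j-1}\; x_j\;\, g ,
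\]
omitting each pair $x_i\,l_i$ for which $0<i<j$ and $l_i=l_{i-1}$. Let
$T'$ be the result. Consecutive elements of $T'$ are incident. If
$x_i$ is kept and $0<i<j$, then its fan has at least two faces. By
Lemma~\ref{lem:fan}, it is not in $T$ and occurs only once on the
frontier walk. Hence $T'$ is a tour. It contains $T$, the new vertex
$x_j$, and the faces $l_0,\ldots,l_{j-1}$.

It remains to check IP for $T'$, where fans still refer to $T$.
\begin{itemize}
\item[$-$] \emph{Vertices of $T$ other than $x_0$} keep their doors, so
IP still holds there.

\item[$-$] \emph{The vertex $x_0$.} In Case~1 it can lose only the
door $g$, and $g$ precedes $l_j=l_0$, which is now visited. In Case~2
the only face at $x_0$ that can remain unvisited is $l_{k-1}$, and it
is preceded by the door $g$.

\item[$-$] \emph{A new vertex $x_i$ with $0<i\le j$.} The first face
$l_{i-1}$ of its fan is a door of $x_i$. So the first face is visited,
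and the second, if any, is preceded by a door. If there is a third
face, then it is $l_i$, and $r_{i-1}=r_i$. This face is in $T'$ when
$i<j$. When $i=j$, we must be in Case~1, so it equals $l_0$ and is
again in $T'$. Finally, by Lemma~\ref{lem:fan}, $x_i$ can have a second
fan only if $i=j$. That fan is a single face preceded by $r_j=g$, which
is a door of $x_j$.\qedhere
\end{itemize}
\end{proof}

The main theorem follows by putting the lemmas together.

\begin{theorem}\label{thm:main}
Every $n$-vertex planar graph of maximum degree at most four has a
two-page book embedding, and one can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Suppose first that the graph is biconnected with $n\geq3$, and fix a
planar embedding. Lemma~\ref{lem:start} and repeated use of
Lemma~\ref{lem:extend} yield a spanning tour, which
Lemma~\ref{lem:uncross} turns into a two-page book embedding.

For a general graph we use the standard reduction to
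blocks~\cite{BK}. Blocks with at most two vertices are trivial.
Traverse the block tree of each component from a root. When a block is
reached through a cutvertex $c$, shift its spine order cyclically so
that it starts with $c$, and insert its other vertices directly after
$c$ in the order built so far. Neither operation makes two edges
alternate. The components are placed one after another.

We turn to the running time. The blocks and a planar embedding can be
found in linear time~\cite{HT73,HT74,MM}. There are at most $n$
extension steps, each easily done in $O(n)$ time, which already gives
the bound $O(n^2)$ of~\cite{BGR}. For the linear bound, store the tour
as a doubly linked list, with a pointer from each visited vertex and
face to one of its occurrences. Keep two further lists: the frontier
edges from an unvisited to a visited vertex (for Case~1), and the edges
with exactly one visited endpoint and two visited faces (for Case~2).
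Membership of an edge changes only when one of its endpoints or faces
becomes visited, so all updates take $O(n)$ time in total. An
insertion $f\,x_0\,f$ takes constant time. Any other step finds $j$
and inserts its detour in $O(j)$ time, by following the frontier walk
from $x_0$ to $x_j$. Afterwards, both faces of each of these $j$ edges
are visited, so none of them is ever a frontier edge again. Hence all
steps together take $O(n)$ time.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusions}

One local invariant suffices to embed 4-planar graphs in two pages in
linear time. The degree bound is what lets a detour pass through a fan
and leave at most one of its faces unvisited. With degree five, two
consecutive faces may be left, and IP fails. To our knowledge, the
question of~\cite{BGR} whether all planar graphs of maximum degree
five are subhamiltonian is still open; the triconnected case is
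settled in~\cite{HK}. Since Lemma~\ref{lem:uncross} needs no degree
bound, it would be enough to find a spanning tour in some embedding of
each biconnected such graph.

\end{document}
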